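# Optimal estimation in nonlinear regression with Berkson errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang (2004) estimated nonlinear regressions with parametric Berkson error and nonparametric regression error from two conditional moments. We determine the exact local asymptotic minimax risk in this model and give an explicit, simulable estimator that attains it. The regression error may have any centred law with four moments. It need not have a density, and its characteristic function may vanish. Our identification and rank conditions are weaker than Wang's, and each is necessary in a precise sense. The asymptotic variance never exceeds that of the best two-moment estimator, and in one of Wang's examples it is exponentially smaller.

## 1. Introduction

We observe $n$ independent copies of $(Y,Z)$, where
$$
Y=U+\varepsilon,\qquad U=g(Z+\delta;\theta). \tag{1}
$$
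The variables $Z,\delta\in\mathbb R^k$ and $\varepsilon$ are independent. The law $H$ of $Z$ is unknown, and $\delta$ has density $p(\cdot;\psi)$. The law $F$ of $\varepsilon$ is an unknown member of the class $\mathcal F$ of centred laws with finite fourth moment. We estimate $\gamma=(\beta,\sigma^2)\in\mathbb R^d$, where $\beta=(\theta,\psi)$ and $\sigma^2=E\varepsilon^2$.

**Known results.** Put $m(Z;\gamma)=E[(Y,Y^2)^\top\mid Z]$, $\rho=(Y,Y^2)^\top-m$ and $\dot m=\partial m/\partial\gamma^\top$. Extending Huwang and Huang (2000) and Wang (2003), Wang (2004, Theorems 1–3) proved that weighted least squares based on $\rho$, and a simulated version of it, are consistent and asymptotically normal. See also Wang (2007). These theorems assume that $m$ identifies $\gamma$ globally (Assumption A6) and to first order (A8). The best weight gives the variance
$$
V_2=\big(E[\dot m^\top \operatorname{Var}(\rho\mid Z)^{-1}\dot m]\big)^{-1}.
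$$
This is Chamberlain's (1987) bound when only the two moment equations are assumed. Kim and Ma (2012) study the corresponding optimality without measurement error. To my knowledge, $V_2$ is the best variance previously attained over model (1), although it does not fully use the independence of $\varepsilon$.

Schennach (2013) identifies and consistently estimates a fully nonparametric Berkson model, using an additional instrumental variable. General projection methods for mixture models give estimating equations that are valid for every mixing law, but their efficiency relies on a correct working law (Tsiatis and Ma 2004; Bonhomme 2012; Bonhomme, Jochmans and Weidner 2026).

**What is new.**

1. We construct an estimator with limit law $N(0,V)$ that never estimates $F$ (Theorem 1).
2. We prove that no estimator has smaller local minimax risk. On a dense class of error laws, $V$ is also the classical semiparametric efficiency bound. If our rank condition fails, locally uniform root-$n$ estimation is impossible (Theorem 2).
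3. Identifiability of the model suffices for consistency, and $V\le V_2$ (Theorem 3).
4. For spherical normal Berkson errors and a design whose support has interior, the conditions hold for every smooth, regularly parametrized, non-affine $g$ satisfying our envelope condition (Theorem 4).
5. In Wang's exponential example with Berkson standard deviation $s$, the variance for the rate parameter falls from order at least $e^{s^2}$ to $O(s^2)$ (Theorem 5).

The estimating equations rest on commutativity of convolution, as does the cross-relation method of blind channel identification (Xu, Liu, Tong and Kailath 1995). We combine them by ridge regularization, following Carrasco and Florens (2000). The main step is Lemma 3, a Tauberian argument showing that these equations exhaust the information in the model.

## 2. The estimator and the results

Let $\beta$ range over a compact set $\Theta\times\Psi$. Put $\Gamma=\Theta\times\Psi\times\Sigma$, where $\Sigma\subset\mathbb R$ is closed; $\Sigma=\mathbb R$ is allowed. The true point is $(\beta_0,F_0)$, and $\gamma_0$ is interior to $\Gamma$. Omitted parameter arguments are the true ones.

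We assume the following throughout. It replaces Wang's envelope conditions A5 and A7. It is of the same kind, though not literally implied by them.

**(A)** The functions $g$ and $p$ are measurable in $x$ and twice continuously differentiable in their parameters on open sets containing $\Theta$ and $\Psi$. On these sets, for $l=0,1,2$,
$$
|\partial_\theta^l g(z+x;\theta)|\le G(z,x),\qquad |\partial_\psi^l p(x;\psi)|\le L(x),
$$
where $G\ge1$ and $E\int G(Z,x)^4L(x)\,dx<\infty$.

### Moment equations

Let $K_{\beta,z}$ be the law of $g(z+\delta;\theta)$. Write $\kappa(z,t;\beta)$ for its characteristic function and $\mu_l(z;\beta)$ for its moments, so that $m=(\mu_1,\mu_2+\sigma^2)^\top$. Put $\bar K_\beta=\int K_{\beta,z}H(dz)$, and let $\varphi_F$ be the characteristic function of $F$.

Let $\mathcal A$ consist of the constant $1$ and the indicators of rational boxes in $\mathbb R^k$. Its span is dense in $L^2(H)$. For $a\in\mathcal A$ define
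$$
A_a(t)=E[a(Z)e^{itY}],\qquad B_a(t;\beta)=E[a(Z)\kappa(Z,t;\beta)].
$$
At the truth, $A_a=\varphi_FB_a$.

Enumerate $\mathbb Q\times\mathcal A\times\mathcal A$ as $(t_j,a_j,b_j)$, $j\ge3$. Fix $\omega_j>0$ with $\sum_j\omega_j(1+t_j^2)<\infty$. Dropping the index on $(t,a,b)$, set
$$
(M_1,M_2)^\top(\gamma)=E[(Y,Y^2)^\top-m(Z;\gamma)],
$$
$$
M_j(\gamma)=\omega_j\{A_a(t)B_b(t;\beta)-A_b(t)B_a(t;\beta)\},\qquad j\ge3.
$$
Then $M(\gamma_0)=0$, whatever $F_0$ is. We regard $M$ as an element of the real Hilbert space $\mathcal H=\mathbb R^2\oplus\ell^2(\mathbb C)$, and use $\top$ for adjoints.

Put $r_t=e^{itY}-\varphi_F(t)\kappa(Z,t)$. Define a random element $\xi$ of $\mathcal H$ by $(\xi_1,\xi_2)^\top=\rho$ and
$$
\begin{aligned}
\xi_j&=\omega_j\{a(Z)B_b-b(Z)B_a\}r_t\\
&=\omega_j\big[\{a(Z)B_b-b(Z)B_a\}e^{itY}-\{a(Z)A_b-b(Z)A_a\}\kappa(Z,t)\big].
\end{aligned}\tag{2}
$$
Thus $E[\xi\mid Z]=0$, and $|\xi_j|\le4\omega_j$ for $j\ge3$. Let $D=-\partial M(\gamma_0)/\partial\gamma^\top$. Its first two rows are $E\dot m$, and the others are
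$$
D_j=\omega_j\varphi_F(t)\,E[\{a(Z)B_b-b(Z)B_a\}\,\partial_\gamma\kappa(Z,t)]. \tag{3}
$$

We use three conditions.

- **(I)** $\gamma_0$ is the only zero of $M$ in $\Gamma$.
- **(R)** $D$ has rank $d$.
- **(N)** For every real $t$, $H\{z:\kappa(z,t)\ne0\}>0$.

Condition (N) is needed only for the lower bounds.

Let $\mathcal G$ be the closure of $\{(w^\top\xi,D^\top w):w\in\mathcal H\}$ in $L^2(P)\times\mathbb R^d$. Under (R), the sets $\mathcal G_u=\{q:(q,u)\in\mathcal G\}$ are parallel, nonempty, closed affine spaces. The element of least norm in $\mathcal G_u$ is therefore linear in $u$. Write it as $u^\top\chi$ and define
$$
V=E\chi\chi^\top .
$$
Since $D^\top$ has a bounded right inverse, $\mathcal G_u$ is the closure of $\{w^\top\xi:D^\top w=u\}$. Hence
$$
u^\top Vu=\inf\{E(w^\top\xi)^2:D^\top w=u\}. \tag{4}
$$

### The estimator

Choose a density $\pi$ with $L\le C\pi$. For each observation draw $x_{i1},\dots,x_{iS_n}$ independently from $\pi$, and replace $\kappa(Z_i,t;\beta)$ by
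$$
\hat\kappa_i(t;\beta)=\frac1{S_n}\sum_{s=1}^{S_n}e^{itg(Z_i+x_{is};\theta)}\frac{p(x_{is};\psi)}{\pi(x_{is})}.
$$
Treat $\mu_1$ and $\mu_2$ in the same way. Exact integration is allowed and is denoted by $S_n=\infty$.

Let $S_n\to\infty$ and $J_n\to\infty$ at arbitrary rates, and put
$$
\Delta_n=n^{-1/4}+S_n^{-1/2},\qquad \lambda_n=\Delta_n^{1/4}.
$$
Form $\hat M$ by replacing the expectations in $M$ with sample means and setting the coordinates beyond $J_n$ to zero. Then:

1. Let $\tilde\gamma$ minimize $\|\hat M\|$ over $\Gamma$.
2. Put $\hat D=-\partial\hat M(\tilde\gamma)/\partial\gamma^\top$ and $\hat\Omega=n^{-1}\sum_i\hat\xi^{(i)}\hat\xi^{(i)\top}$. Here $\hat\xi^{(i)}$ is the truncated plug-in version of $\xi$ at $\tilde\gamma$, using the second line of (2).
3. Set
$$
\hat W=(\hat\Omega+\lambda_n)^{-1}\hat D\{\hat D^\top(\hat\Omega+\lambda_n)^{-1}\hat D\}^{-1},
\qquad \hat\gamma=\tilde\gamma+\hat W^\top\hat M(\tilde\gamma).
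$$
If $\hat D$ is rank deficient, take $\hat W=0$.

### Results

Let $\mathcal N_r$ be the set of $(\beta,F)$ with $|\beta-\beta_0|+\mathsf W_4(F,F_0)<r$, where $\mathsf W_4$ is the Wasserstein distance of order four. A *loss* is a bounded continuous $\ell\ge0$ with convex symmetric sublevel sets.

**Theorem 1 (attainment).** Under (I), $\tilde\gamma$ is consistent. Under (I) and (R), for any $F_0\in\mathcal F$,
$$
\sqrt n(\hat\gamma-\gamma_0)=n^{-1/2}\sum_i\chi(Y_i,Z_i)+o_P(1)\ \Rightarrow\ N(0,V),
$$
and $\hat W^\top\hat\Omega\hat W\to V$ in probability. Moreover, for every loss,
$$
\lim_{r\downarrow0}\limsup_{n}\sup_{\mathcal N_r}E\,\ell(\sqrt n(\hat\gamma-\gamma))\le E\,\ell(N(0,V)).
$$

Call $F\in\mathcal F$ *tame* if it has an absolutely continuous density $f$ with finite Fisher information and
$$
f(y+s)\le C(1+|s|)^{2\alpha}f(y),\qquad Ef(y-U)\le Cf(y)\qquad(y,s\in\mathbb R), \tag{5}
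$$
for some $\alpha>0$ with $E|U|^\alpha<\infty$. The second inequality follows from the first if $E|U|^{2\alpha}<\infty$. For example, if $U$ has all moments, any law in $\mathcal F$ with a Student convolution factor is tame. Lemma 4 shows that tame laws are always dense in $\mathcal F$.

**Theorem 2 (optimality).** Assume (N), and let $p(\cdot;\psi)$ be differentiable in quadratic mean at $\psi_0$. The following hold even if $H$ is known.

(a) Under (R), for any $F_0\in\mathcal F$, any estimators $\check\gamma_n$, any loss and any $r>0$,
$$
\liminf_n\sup_{\mathcal N_r}E\,\ell(\sqrt n(\check\gamma_n-\gamma))\ge E\,\ell(N(0,V)).
$$

(b) If (R) holds and $F_0$ is tame, then $\chi$ is the efficient influence function for $\gamma$.

(c) If (R) fails, then for any estimators and any $r,c>0$,
$$
\liminf_n\sup_{\mathcal N_r}P(\sqrt n|\check\gamma_n-\gamma|>c)\ge\tfrac12 .
$$

For other $F_0$, such as the normal law, I do not claim that $V$ equals the pointwise tangent-space bound. Part (a) covers these laws and shows that a smaller risk cannot be attained locally uniformly.

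**Theorem 3 (comparison).**

(a) If $\beta$ is identifiable in the model indexed by $\Theta\times\Psi\times\mathcal F$, then (I) holds. Wang's A6 also implies (I).

(b) If $h(Z)\in\mathbb R^2$ satisfies $E(h^\top\rho)^2<\infty$ and $E|\dot m^\top h|<\infty$, then $(h^\top\rho,E\dot m^\top h)\in\mathcal G$. Consequently Wang's A8 implies (R), and $V$ is at most the asymptotic variance of Wang's estimator for every weight matrix.

In particular, with $\Sigma=\mathbb R$, the estimator $\tilde\gamma$ is consistent over the model whenever any estimator is.

**Theorem 4 (normal Berkson errors).** Let $\delta\sim N(0,\psi I_k)$ with $\Psi\subset(0,\infty)$, and let the support of $H$ have nonempty interior. Suppose that:

- each $g(\cdot;\theta)$ is $C^2$ and not affine;
- the map $\theta\mapsto g(\cdot;\theta)$ is injective;
- the components of $\partial_\theta g(\cdot;\theta_0)$ are linearly independent modulo Lebesgue null sets.

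Then (I), (R) and (N) hold for every $F_0\in\mathcal F$.

**Theorem 5 (size of the gain).** Take Wang's Example 2 with $k=1$, so that $g(x;\theta)=\theta_1e^{\theta_2x}$ and $\delta\sim N(0,\psi)$, with $\Theta\subset(0,\infty)^2$. Let $\theta_0=(1,1)$ and $\psi_0=s^2$, let $Z$ be uniform on $[0,1]$, and fix $F_0\in\mathcal F$. As $s\to\infty$, the asymptotic variances for $\theta_2$ satisfy
$$
V_{\theta_2\theta_2}=O(s^2),\qquad (V_2)_{\theta_2\theta_2}\ge (e^{s^2}-1)/10 .
$$

## 3. Proof of Theorem 3

**Lemma 1.** Let $t$ be rational, with $\kappa(\cdot,t)\neq0$ in $L^2(H)$. If $c\in L^2(H;\mathbb C)$ and $E[c(Z)\kappa(Z,t)]=0$, then the real and imaginary parts of
$$
\big(c(Z)r_t,\ \varphi_F(t)E[c\,\partial_\gamma\kappa]\big) \tag{6}
$$
belong to $\mathcal G$. If also $\varphi_F(t)\ne0$ and $Dv=0$, then the directional derivative $\partial_v\kappa(\cdot,t)$ is $H$-a.e. a constant multiple of $\kappa(\cdot,t)$.

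*Proof.* Choose $b\in\mathcal A$ with $B_b\ne0$. The map $a\mapsto a-bE[a\kappa]/B_b$ is a bounded projection onto $\{c:E[c\kappa]=0\}$. So the functions $aB_b-bB_a$, $a\in\mathcal A$, span a dense subspace of that space. The pair (6) is continuous in $c$, and the first claim follows from (2) and (3). If $Dv=0$ and $\varphi_F(t)\neq0$, then $E[c\,\partial_v\kappa]=0$ whenever $E[c\kappa]=0$. This gives the second claim. ∎

*Proof of (a).* Suppose $M(\gamma)=0$. The equations with $b=1$, together with continuity in $t$, give
$$
K_{\beta_0,z}*(F_0*\bar K_\beta)=K_{\beta,z}*(F_0*\bar K_{\beta_0})\qquad\text{for $H$-a.e. }z .
$$
Since $M_1=0$, the two laws in parentheses have the same mean. Centring them gives $F',F''\in\mathcal F$ such that $(\beta_0,F')$ and $(\beta,F'')$ generate the same law of $(Y,Z)$. Identifiability forces $\beta=\beta_0$, and then $M_2=0$ forces $\sigma^2=\sigma_0^2$.

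With or without identifiability, the identity shows that $\mu_1(\cdot;\beta)=\mu_1(\cdot;\beta_0)$ and that $\mu_2(\cdot;\beta)-\mu_2(\cdot;\beta_0)$ is constant. With $M_2=0$ this gives $m(Z;\gamma)=m(Z;\gamma_0)$ a.s. So A6 also yields $\gamma=\gamma_0$.

*Proof of (b).* Let $\mathcal L$ be the linear space of those $h$ for which the conclusion holds. It contains the constant vectors.

Let $E_j=\{z:\int G(z,x)^4L(x)\,dx\le j\}$. Take a bounded real function $a$, supported on $E_j$, with $Ea(Z)=0$. For small rational $t$, Lemma 1 applies to $c=a/\kappa(\cdot,t)$. On $E_j$, Taylor expansion gives
$$
r_t/\kappa=it\rho_1-\tfrac{t^2}{2}(\rho_2-2\mu_1\rho_1)+o(t^2),
$$
$$
\varphi_F\,\partial_\beta\kappa/\kappa=it\,\partial_\beta\mu_1-\tfrac{t^2}{2}(\partial_\beta\mu_2-2\mu_1\partial_\beta\mu_1)+o(t^2).
$$
The first expansion holds in $L^2$ because $EY^4<\infty$, and the second holds uniformly.

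Divide imaginary parts by $t$ and real parts by $-t^2/2$, and let $t\to0$. This shows that $a(1,0)^\top$ and $a(-2\mu_1,1)^\top$ lie in $\mathcal L$. The $\sigma^2$-coordinates agree because $Ea=0$. For any bounded centred $a$, apply this to $(a-E[a\mid Z\in E_j])1_{E_j}$ and let $j\to\infty$. Dominated convergence gives the same conclusion.

Adding constants shows that $a(1,0)^\top\in\mathcal L$ for every bounded $a$. By truncation, $(\mu_1,0)^\top\in\mathcal L$. Hence $(-2\mu_1,1)^\top\in\mathcal L$, and so $a(-2\mu_1,1)^\top\in\mathcal L$ for every bounded $a$. Thus $\mathcal L$ contains $h1\{|h|+|\mu_1|\le j\}$, and by dominated convergence it contains $h$.

For Wang's weight $W(Z)$, take $h=W\dot m\,(E\dot m^\top W\dot m)^{-1}u$. Then $E\dot m^\top h=u$, and $E(h^\top\rho)^2$ is the asymptotic variance of Wang's estimator of $u^\top\gamma$. The second coordinates of $\mathcal G$ lie in the range of $D^\top$, which is closed. Truncating $h$ if necessary, we see that this range contains every $u$, so (R) holds. The variance inequality follows from the definition of $V$. ∎

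**Example: the conditions are strictly weaker.** Let $g=\theta e^x$ with $\theta>0$, and let $Z$ be bounded and nondegenerate. Let $\delta$ be the sum of an $N(0,\psi_1)$ variable and an independent centred Poisson$(\psi_2)$ variable. Then $m$ depends on the four parameters through only three numbers, so A8 fails.

The $l$th conditional cumulant of $Y$ is $c_l(\beta)e^{lZ}$ plus a constant, where $c_l$ is the $l$th cumulant of $\theta e^\delta$. So $c_1,c_2,c_3$ are identified. They determine
$$
\log E(\theta e^\delta)^l=l\log\theta+l^2\psi_1/2+(e^l-1-l)\psi_2,\qquad l=1,2,3,
$$
which is a nonsingular linear system in $(\log\theta,\psi_1,\psi_2)$. Thus (I) holds. If $Dv=0$, Lemma 1 shows that $e^{lz}\partial_vc_l$ does not depend on $z$. Hence $v_\beta=0$, and the second row of $D$ gives $v=0$. Thus (R) holds too.

## 4. Proof of Theorem 1

We work under an arbitrary sequence $(\beta_n,F_n)\to(\beta_0,F_0)$, with true parameter $\gamma_n$. In this section $\xi$, $D_n$ and $\Omega_n=E\xi\xi^\top$ are computed at $(\beta_n,F_n)$ and truncated at $J_n$. The untruncated quantities at $(\beta_0,F_0)$ are $D$ and $\Omega$.

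Couple the regression errors so that they converge in $L^4$. Then (A), dominated convergence and $|\xi_j|\le4\omega_j$ show that $D_n\to D$ and $\Omega_n\to\Omega$ in norm. They also show that $\xi_1^4$ and $\xi_2^2$ are uniformly integrable.

Let $\Lambda_i$ be the simulated (or exact) value of $\int G(Z_i,x)^2L(x)\,dx$. Then $E\Lambda_i^2\le C$ and $|\hat\kappa_i|\le C$. The function $\hat\kappa_i$ and its first two $\beta$-derivatives are bounded by $C(1+t^2)\Lambda_i$. The simulated $\mu_1,\mu_2$ and their first two derivatives are bounded by $C\Lambda_i$. Hence the first two derivatives of $\hat M$ are uniformly $O_P(1)$. Below, coordinatewise bounds are summed using $\sum_j\omega_j(1+t_j^2)<\infty$.

**Step 1: consistency.** For fixed $\gamma$, Chebyshev's inequality gives $\hat M(\gamma)\to M(\gamma)$ in probability, where $M$ is computed at $(\beta_0,F_0)$. The difference does not depend on $\sigma^2$. The derivative bound and compactness of $\Theta\times\Psi$ therefore make the convergence uniform on $\Gamma$. The function $\|M\|$ is continuous and tends to infinity with $|\sigma^2|$. By (I), $\tilde\gamma\to\gamma_0$ in probability. This step uses neither (R) nor interiority of $\gamma_0$.

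**Step 2: linearization.** Write $\mathbb E_n$ for sample means. With exact integrals, for $3\le j\le J_n$,
$$
\hat M_j(\gamma_n)=\omega_j\{\mathbb E_n[ar_t]\,\mathbb E_n[b\kappa]-\mathbb E_n[br_t]\,\mathbb E_n[a\kappa]\}.
$$
Replacing $\mathbb E_n[a\kappa]$ and $\mathbb E_n[b\kappa]$ by their expectations changes this by $O(\omega_j/n)$ in $L^1$. The simulation errors are centred, independent over $i$, and have variance $O(1/S_n)$. Thus
$$
\sqrt n\,\hat M(\gamma_n)=\sqrt n\,\mathbb E_n\xi+O_P(\Delta_n),\qquad \|\sqrt n\,\mathbb E_n\xi\|=O_P(1). \tag{7}
$$
Taylor's theorem and Chebyshev's inequality give
$$
\hat M(\tilde\gamma)=\hat M(\gamma_n)-\hat D(\tilde\gamma-\gamma_n)+O_P(|\tilde\gamma-\gamma_n|^2), \tag{8}
$$
$$
\hat D=D_n+O_P(n^{-1/2}+|\tilde\gamma-\gamma_n|).
$$
Since $\|\hat M(\tilde\gamma)\|\le\|\hat M(\gamma_n)\|$, consistency and (R) yield $\tilde\gamma-\gamma_n=O_P(n^{-1/2})$. Hence $\hat D-D_n=O_P(n^{-1/2})$.

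**Step 3: the weights.** The preceding bounds give $\mathbb E_n\|\hat\xi-\xi\|^2=O_P(n^{-1}+S_n^{-1})$. By Cauchy–Schwarz, $\|\hat\Omega-\mathbb E_n\xi\xi^\top\|=O_P(\Delta_n)$.

Now consider the entries of $\mathbb E_n\xi\xi^\top-\Omega_n$.

- Entry $(2,2)$ is $o_P(1)$, by uniform integrability.
- Entries $(1,2)$ and $(2,1)$ are $O_P(n^{-1/4})$. Indeed $\xi_1\xi_2$ is bounded in $L^{4/3}$, and the von Bahr–Esseen inequality gives $E|\sum X_i|^{4/3}\le2\sum E|X_i|^{4/3}$ for independent centred $X_i$.
- The remaining entries have total squared norm with expectation $O(1/n)$.

So $\hat\Omega-\Omega_n$ is $O_P(\Delta_n)$ apart from its $(2,2)$ entry.

Define $W_n$ by the formula for $\hat W$, using $D_n$ and $\Omega_n$. Then $W_nu$ minimizes $w^\top(\Omega_n+\lambda_n)w$ subject to $D_n^\top w=u$. The parameter $\sigma^2$ occurs only in $M_2$, so this constraint forces $w_2=u_d$. Consequently $W_n$ does not depend on the $(2,2)$ entry of $\Omega_n$, and the same is true of $\hat W$ and $\hat\Omega$.

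To compare the weights we may therefore replace both $(2,2)$ entries by their maximum. The two operators remain nonnegative and $O_P(1)$, and now differ by $O_P(\Delta_n)$. Their regularized inverses have norm at most $\lambda_n^{-1}$ and differ by $O_P(\lambda_n^{-2}\Delta_n)$. Also
$$
D_n^\top(\Omega_n+\lambda_n)^{-1}D_n\ge D_n^\top D_n/(\|\Omega_n\|+\lambda_n),
$$
so this matrix and its sample version have inverses that are $O_P(1)$. It follows that
$$
\|\hat W-W_n\|=O_P(\lambda_n^{-3}\Delta_n)=o_P(1). \tag{9}
$$

If $D^\top w=u$, then $w_n=w+D_n(D_n^\top D_n)^{-1}(u-D_n^\top w)$ satisfies $D_n^\top w_n=u$ and tends to $w$. Minimality of $W_nu$ and (4) give
$$
\limsup_n\ u^\top W_n^\top(\Omega_n+\lambda_n)W_nu\le u^\top Vu. \tag{10}
$$
In particular $\|W_n\|=O(\lambda_n^{-1/2})$. Since $\hat W^\top\hat D=I$ with probability tending to one, (7)–(9) give
$$
\sqrt n(\hat\gamma-\gamma_n)=\sqrt n\,\mathbb E_n[W_n^\top\xi]+o_P(1). \tag{11}
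$$

**Step 4: a fixed law.** If the sequence is constant, then $u^\top W_n^\top\xi\in\mathcal G_u$. By (10) and Pythagoras' theorem, it converges in $L^2$ to the least-norm element $u^\top\chi$. With (11), this proves the asymptotic expansion.

The second row of $W_n$ is fixed, so $W_n^\top(\hat\Omega-\Omega_n)W_n=O_P(\Delta_n/\lambda_n)+o_P(1)=o_P(1)$. By (9), $\hat\Omega^{1/2}(\hat W-W_n)=o_P(1)$. Hence $\hat W^\top\hat\Omega\hat W\to V$.

**Step 5: uniformity.** For a general sequence, write $u^\top W_n^\top\xi=u_d\xi_2+X_n$. Here $\xi_2^2$ is uniformly integrable and $EX_n^4=O(\lambda_n^{-2})=o(n)$, so Lindeberg's condition holds.

By (10) and (11), every subsequence has a further subsequence along which $\sqrt n(\hat\gamma-\gamma_n)\Rightarrow N(0,V^*)$ for some $V^*\le V$. Anderson's lemma gives $E\ell(N(0,V^*))\le E\ell(N(0,V))$. If the last assertion of the theorem failed, we could choose $n_j\uparrow\infty$ and points of $\mathcal N_{1/j}$ contradicting this. ∎

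## 5. Proof of Theorem 2

### 5.1 Scores at a tame law

Let $F$ be tame. Take $v=(v_\theta,v_\psi)$ and a bounded function $h$ with $Eh(\varepsilon)=E\varepsilon h(\varepsilon)=0$. Consider the path
$$
\eta\mapsto(\beta_0+\eta v,\ (1+\eta h)F).
$$
Along it $\gamma$ has derivative $\dot\gamma=(v,E\varepsilon^2h(\varepsilon))$. Since $F$ has a density, $\dot\gamma$ can be any vector in $\mathbb R^d$.

**Lemma 2.** The law of $(Y,Z)$ is differentiable in quadratic mean along the path, with score
$$
\tau=E\Big[-\frac{f'}{f}(\varepsilon)\,v_\theta^\top\partial_\theta g(Z+\delta)+v_\psi^\top s_\psi(\delta)+h(\varepsilon)\ \Big|\ Y,Z\Big],
$$
where $s_\psi$ is the score of $p$. Moreover $E[\tau\mid Z]=0$ and
$$
E[\xi\tau]=D\dot\gamma. \tag{12}
$$

*Proof.* Let $f_\eta=(1+\eta h)f$. Given $Z=z$, the root density of $(\delta,Y)$ is
$$
\sqrt{p(x;\psi_\eta)}\,\sqrt{f_\eta(y-g(z+x;\theta_\eta))}.
$$
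Finite Fisher information makes the second factor differentiable in $L^2(dy)$ at $\eta=0$, with difference quotients of norm at most $CG(z,x)$. The first factor is differentiable in $L^2(dx)$ by assumption. Dominated convergence gives differentiability in quadratic mean for $(Z,\delta,Y)$, with the bracketed expression as score. That expression has conditional mean zero given $Z$. Passing to $(Y,Z)$ replaces the score by its conditional expectation (van der Vaart 1998, §25.5).

Keep the function $\xi$ fixed. Its second moments are bounded along the path, so $\partial_\eta E_\eta\xi=E[\xi\tau]$ at $\eta=0$. To see this, write a difference of densities as the difference of their roots times the sum of their roots. The first factor, divided by $\eta$, converges strongly in $L^2$. The second, multiplied by a coordinate of $\xi$, converges weakly.

On the other hand, for $c=aB_b-bB_a$ we have $E[c\kappa]=0$ and
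$$
E_\eta\xi_j=\omega_j\varphi_{F_\eta}(t)E[c(Z)\kappa(Z,t;\beta_\eta)].
$$
By (3), the derivative of this expression is $D_j\dot\gamma$. Finally, $E_\eta\rho=E[m(Z;\gamma_\eta)-m(Z;\gamma)]$ has derivative $(E\dot m)\dot\gamma$. ∎

### 5.2 The moment equations are complete

Let $\mathcal S$ be the closure of $\{w^\top\xi:w\in\mathcal H\}$ in $L^2(P)$. Let $\mathcal T_0$ be the closure of the set of functions $E[h(\varepsilon)\mid Y,Z]$ with $h$ bounded and orthogonal to $1,\varepsilon,\varepsilon^2$. These functions are the scores of the paths that keep $\gamma$ fixed.

We use the weighted Wiener Tauberian theorem (Beurling 1938; see Reiter and Stegeman 2000):

> Let $\alpha\ge0$. If the Fourier transforms of a family of functions in $L^1(\mathbb R,(1+|s|)^\alpha ds)$ have no common real zero, then the translates of these functions span a dense subspace.

**Lemma 3.** If $F$ is tame and (N) holds, there is an orthogonal decomposition
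$$
\{q\in L^2(P):E[q\mid Z]=0\}=\mathcal S\oplus\mathcal T_0 .
$$

*Proof.* By independence,
$$
E[\xi_1\mid\varepsilon]=\varepsilon,\qquad E[\xi_2\mid\varepsilon]=\varepsilon^2+2\varepsilon EU-\sigma^2,\qquad E[\xi_j\mid\varepsilon]=0\quad(j\ge3).
$$
Hence $\mathcal S\perp\mathcal T_0$.

Let $E[q\mid Z]=0$ and $q\perp\mathcal T_0$. We must show that $q\in\mathcal S$. Orthogonality to $\mathcal T_0$ means that $E[q\mid\varepsilon]$ is a polynomial of degree at most two. It has mean zero, so after subtracting a combination of $\xi_1$ and $\xi_2$ we may assume that it vanishes. Next subtract the projection of $q$ onto the closed span of the real and imaginary parts of the $\xi_j$, $j\ge3$. It then suffices to prove that
$$
E[q\mid Z]=0,\quad E[q\mid\varepsilon]=0,\quad E[q\xi_j]=0\ \ (j\ge3)\qquad\Longrightarrow\qquad q=0 .
$$

*A convolution identity.* Define finite signed measures $\nu_z(dy)=q(y,z)\,(K_z*F)(dy)$, with Fourier transforms $\hat\nu_z$. The first and third hypotheses give
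$$
\iint a(z)b(z')\{\hat\nu_z(t)\kappa(z',t)-\kappa(z,t)\hat\nu_{z'}(t)\}\,H(dz)H(dz')=0
$$
for all $a,b\in\mathcal A$ and rational $t$. By density of the products $a(z)b(z')$ and continuity in $t$,
$$
\nu_z*K_{z'}=K_z*\nu_{z'}\qquad\text{for $H\otimes H$-a.e. }(z,z'). \tag{13}
$$

*An autocorrelation function.* The first inequality in (5) implies that $f>0$ everywhere and that
$$
\|q(Y+s,Z)\|_2\le C(1+|s|)^\alpha\|q\|_2 .
$$
This bound holds for every element of $L^2(P)$. Approximation by continuous compactly supported functions then shows that translation is continuous in $L^2(P)$. So
$$
\Upsilon(s)=E[q(Y,Z)\,q(Y+s,Z)]
$$
is continuous and is $O((1+|s|)^\alpha)$.

Put $\bar q(e)=Eq(U+e,Z)$. Since $E[q\mid\varepsilon]=0$ and $f>0$, we have $\bar q=0$ Lebesgue-a.e. For each $s$ and almost every $z'$, identity (13) gives
$$
\begin{aligned}
\int\Upsilon(s+u)K_{z'}(du)
&=\int H(dz)\int q(s+y,z)\,(\nu_z*K_{z'})(dy)\\
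&=\int H(dz)\int q(s+y,z)\,(K_z*\nu_{z'})(dy)\\
&=\int\bar q(s+y)\,\nu_{z'}(dy)=0 .
\end{aligned}\tag{14}
$$
The last equality uses the absolute continuity of $\nu_{z'}$.

We check both uses of Fubini's theorem. In the first line, the integral of absolute values is at most $C\|q\|_2^2\int(1+|s+u|)^\alpha K_{z'}(du)$, which is finite for almost every $z'$. For the third line, put $Q(e)=E|q(U+e,Z)|$, so that $\int Q^2f\le\|q\|_2^2$. The two inequalities in (5) bound the density of $Y+s$ by $C_sf$. Therefore
$$
\iint Q(s+y)\,|\nu_{z'}|(dy)\,H(dz')=E[\,|q(Y,Z)|\,Q(Y+s)]\le C_s^{1/2}\|q\|_2^2<\infty .
$$

*The Tauberian step.* Taking rational $s$ and using continuity, we see that the left side of (14) vanishes for all $s$ and all $z'$ in a single set of full $H$-measure. Convolve each of these $K_{z'}$ with a standard normal density. The resulting functions lie in $L^1((1+|s|)^\alpha ds)$, and by (N) their Fourier transforms have no common zero.

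The function $\Upsilon$ defines a bounded functional on this space. By (14), it annihilates all translates of these functions. The Tauberian theorem and continuity give $\Upsilon\equiv0$. In particular $Eq^2=\Upsilon(0)=0$. ∎

*Proof of Theorem 2(b).* By (12), every $(q,u)\in\mathcal G$ satisfies $E[q\tau]=u^\top\dot\gamma$. So $u^\top\chi$ is a gradient of $u^\top\gamma$. It remains to show that it lies in the closure $\mathcal T$ of the linear space of scores.

Let $q$ be its component orthogonal to $\mathcal T$. Then $E[q\mid Z]=0$ and $q\perp\mathcal T_0$. By Lemma 3, $q=\lim_l w_l^\top\xi$ for some $w_l\in\mathcal H$. By (12), $w_l^\top D\dot\gamma\to E[q\tau]=0$ for every $\dot\gamma\in\mathbb R^d$. So $(q,0)\in\mathcal G$.

The least-norm element $u^\top\chi$ is orthogonal to $\mathcal G_0$. Hence $\|q\|_2^2=E[q\,u^\top\chi]=0$. Since $E[\chi\mid Z]=0$, allowing $H$ to vary does not change the conclusion. ∎

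### 5.3 Arbitrary error laws

**Lemma 4.** Every $\mathsf W_4$-neighbourhood of $F_0\in\mathcal F$ contains a tame law $F^\circ$ such that, at $(\beta_0,F^\circ)$, we have $\ker D^\circ=\ker D$. Under (R) we also have $V^\circ\ge V$.

*Proof.* Fix $\eta\in(0,1)$. Take the following variables, independent of each other and of the model:

- $T$, with Student's law on five degrees of freedom;
- $U_1,U_2,\dots$, with law $\bar K$;
- $J$, with $P(J=j)=(1-\eta)\eta^j$ for $j\ge0$.

Let $\zeta$ be $\eta T+U_1+\dots+U_J$ minus its mean, and let $F^\circ$ be the law of $\varepsilon+\zeta$. As $\eta\to0$ we have $E\zeta^4\to0$, so $F^\circ\to F_0$.

The density of $\eta T$ has finite Fisher information and satisfies the first inequality in (5) with $\alpha=3$. The law $\Pi=(1-\eta)\sum_j\eta^j\bar K^{*j}$ of the random sum satisfies $\bar K*\Pi\le\Pi/\eta$. All three properties are preserved under convolution with a probability law. Since $E|U|^3<\infty$, the law $F^\circ$ is tame.

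Let $N:\mathcal H\to\mathcal H$ fix the first two coordinates and multiply coordinate $j\ge3$ by $Ee^{it_j\zeta}$. Realizing the new response as $Y+\zeta$, formulas (2) and (3) give
$$
E[\xi^\circ\mid Y,Z]=N\xi,\qquad D^\circ=ND .
$$
Neither a Student law nor a compound geometric law has a zero of its characteristic function. So $N$ is injective, and the kernels agree.

If $D^{\circ\top}w=u$, then $D^\top(N^\top w)=u$. Jensen's inequality and (4) give
$$
E(w^\top\xi^\circ)^2\ge E\{(N^\top w)^\top\xi\}^2\ge u^\top Vu. \qquad ∎
$$

*Proof of Theorem 2(a).* Choose $F^\circ$ as in Lemma 4 with $(\beta_0,F^\circ)\in\mathcal N_r$. Each path of Section 5.1 through this point stays in $\mathcal N_r$ for small $\eta$. The scores form a linear space, and by part (b) the efficient influence function has covariance $V^\circ$.

In this situation the local asymptotic minimax theorem (van der Vaart 1998, Theorem 25.21) states that, for any estimators,
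$$
\sup_I\liminf_n\max_{\text{paths in }I}E_{\eta=n^{-1/2}}\,\ell(\sqrt n(\check\gamma_n-\gamma_\eta))\ge E\ell(N(0,V^\circ)),
$$
where $I$ ranges over finite sets of paths. By Lemma 4 and Anderson's lemma, the right side is at least $E\ell(N(0,V))$. ∎

*Proof of Theorem 2(c).* Let $Dv=0$ with $|v|=3c$, and work at the same point $(\beta_0,F^\circ)$. Take a path with $\dot\gamma=v$. By (12) its score is orthogonal to $\mathcal S$, so by Lemma 3 it lies in $\mathcal T_0$. By modifying $h$ we can therefore keep $\dot\gamma=v$ and make $\|\tau\|_2$ arbitrarily small.

The parameters at $\eta=0$ and $\eta=n^{-1/2}$ are $3c/\sqrt n$ apart. By the Hellinger bound, the total variation distance between the two sample laws is at most $\|\tau\|_2/2+o(1)$. The two probabilities of an error larger than $c/\sqrt n$ thus sum to at least $1-\|\tau\|_2/2-o(1)$. Let $\|\tau\|_2\to0$. ∎

## 6. Normal Berkson errors

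### Proof of Theorem 4

Let $n_\psi$ be the $N(0,\psi I_k)$ density. We use completeness of the normal location family in the following form.

**(C)** Let $T$ be a distribution such that $e^{-|x|^2/(2\psi')}T$ is tempered for some $\psi'>\psi$. If $n_\psi*T=0$ $H$-a.e., then $T=0$.

Indeed, up to a nonvanishing factor and a rescaling, $n_\psi*T$ is the Laplace transform of $e^{-|x|^2/(2\psi)}T$. This transform is entire and vanishes on an open subset of $\mathbb R^k$. So it vanishes identically, and Fourier uniqueness applies.

**Condition (N).** Since $\kappa(\cdot,t)=n_\psi*e^{itg}$, this follows at once from (C).

**Condition (I).** By Theorem 3(a) it suffices to prove identifiability. Suppose $(g,\psi,F)$ and $(\tilde g,\tilde\psi,\tilde F)$ generate the same law, with $\psi_1=\tilde\psi-\psi\ge0$. By (C),
$$
\varphi_F(t)e^{itg}=\varphi_{\tilde F}(t)\,n_{\psi_1}*e^{it\tilde g}, \tag{15}
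$$
where $n_0$ is the unit mass at zero.

Suppose $\psi_1>0$, and fix $t\ne0$ with $\varphi_F(t)\ne0$. By (15), the functions $e^{itg}$ and $e^{-itg}$ have bounded gradients on $\mathbb R^k$. They also extend to entire functions bounded by $C\exp(|\operatorname{Im}z|^2/(2\psi_1))$. The product of these extensions is $1$, so they have no zeros.

By Hadamard's factorization theorem, $g$ is a polynomial of degree at most two on every real line. Its gradient is bounded, so it is affine on every line and hence affine. This is a contradiction.

Thus $\psi_1=0$. Differentiating (15) at $t=0$ gives $g=\tilde g$, and so $\theta=\tilde\theta$.

**Condition (R).** Let $Dv=0$, and put $\dot g=v_\theta^\top\partial_\theta g$. Fix a small rational $t\ne0$. By Lemma 1, the heat equation $\partial_\psi n_\psi=\frac12\Delta n_\psi$ and (C), the function
$$
it\dot g\,e^{itg}+\tfrac12v_\psi\Delta e^{itg}
$$
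is a constant multiple of $e^{itg}$. That is,
$$
it\big(\dot g+\tfrac12v_\psi\Delta g\big)-\tfrac12t^2v_\psi|\nabla g|^2\quad\text{is constant a.e.} \tag{16}
$$

Suppose $v_\psi\ne0$. Then $|\nabla g|$ equals a constant $c$, and $c>0$ because $g$ is not constant. Differentiating gives $(\nabla^2g)\nabla g=0$, so the gradient curves are straight lines. Hence $g(x+se)=g(x)+cs$ for all real $s$, where $e=\nabla g(x)/c$. Since $g$ is $c$-Lipschitz,
$$
|g(y)-g(x)-cs|\le c\,|y-x-se|.
$$
Letting $s\to\pm\infty$ gives $g(y)-g(x)=c\,e^\top(y-x)$, which is excluded.

So $v_\psi=0$, and $\dot g$ is constant by (16). The first row of $Dv=0$ makes this constant zero, so $v_\theta=0$. The second row then gives $v=0$. ∎

### Proof of Theorem 5

Theorem 4 applies. Use the coordinates $(\log\theta_1,\theta_2,\upsilon,\sigma^2)$, where $\upsilon=\theta_2^2\psi$. This change does not affect the variance for $\theta_2$.

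**The two-moment bound.** In these coordinates $\partial_{\theta_2}m=Z(\mu_1,2\mu_2)^\top$. The influence function $h^\top\rho$ of a two-moment estimator of $\theta_2$ therefore satisfies $E[Z(h_1\mu_1+2h_2\mu_2)]=1$. By Cauchy–Schwarz,
$$
E(h_1^2\mu_1^2+h_2^2\mu_2^2)\ge1/5 .
$$
The lognormal moments $\mu_l=e^{lZ+l^2s^2/2}$ give
$$
\operatorname{Var}(Y\mid Z)\ge\mu_1^2(e^{s^2}-1),\qquad
\operatorname{Var}(Y^2\mid Z)\ge\mu_2^2(e^{4s^2}-1),
$$
and $\operatorname{Cov}(Y,Y^2\mid Z)=O(e^{9s^2/2})$. So the conditional correlation is $O(e^{-s^2/2})$, uniformly in $Z$. Once its modulus is at most $1/2$,
$$
E(h^\top\rho)^2\ge\tfrac12(e^{s^2}-1)\,E(h_1^2\mu_1^2+h_2^2\mu_2^2)\ge(e^{s^2}-1)/10 .
$$

**The bound on $V$.** Put
$$
k_s(x)=\int\exp(ie^{sy})\,n_1(y-x)\,dy .
$$
The functions $\exp(ie^{sy})$ converge weak-* in $L^\infty$ to $1\{y<0\}$. For $y<0$ the convergence is pointwise. For $0<a<b$,
$$
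\int_a^b\exp(ie^{sy})\,dy=\frac1s\int_{e^{sa}}^{e^{sb}}\frac{e^{iu}}u\,du\to0 .
$$
Hence $k_s$ and all its derivatives converge locally uniformly to $k_\infty(x)=\Phi(-x)$ and its derivatives, where $\Phi$ is the standard normal distribution function.

Fix $x<0$. Choose rational frequencies $t=e^{sx_s}$ with $x_s\to x$. Then $t\to0$, so $\varphi_F(t)\to1$. At the truth, $\kappa(z,t)=k_s(x_s+z/s)$. Its derivatives with respect to $(\log\theta_1,\theta_2,\upsilon)$ are
$$
\big(k_s'/s,\ \ zk_s'/s,\ \ k_s''/(2s^2)\big),
$$
evaluated at $x_s+z/s$.

Apply Lemma 1 with $c(Z)=(Z-EZ)/\kappa(Z,t)$. The variable $\operatorname{Re}(cr_t)$ is bounded uniformly for large $s$. Put $q=k_\infty'/k_\infty$, and note that $k_\infty''/k_\infty=-xq$. The vector paired with $\operatorname{Re}(cr_t)$ in $\mathcal G$ is $\operatorname{Re}\{\varphi_F(t)\operatorname{Cov}(Z,\partial\kappa/\kappa)\}$, which equals
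$$
\operatorname{Var}(Z)\left(\frac{q'(x)+o(1)}{s^2},\ \ \frac{q(x)+o(1)}{s},\ \ -\frac{q(x)+xq'(x)+o(1)}{2s^3},\ \ 0\right).
$$

The functions $q'$, $q$ and $q+xq'$ are linearly independent on $(-\infty,0)$, because $q'/q=-x-q$ and $q(x)\to0$ as $x\to-\infty$. Choose three negative values of $x$ at which their evaluation matrix is nonsingular. A combination of the three corresponding vectors, with coefficients $O(s)$, then equals $(0,1,0,0)$. The same combination of the three bounded variables has second moment $O(s^2)$. By the definition of $V$, it follows that $V_{\theta_2\theta_2}=O(s^2)$. ∎

## References

- Beurling, A. (1938). Sur les intégrales de Fourier absolument convergentes et leur application à une transformation fonctionnelle. *Ninth Scandinavian Mathematical Congress*, 345–366.
- Bonhomme, S. (2012). Functional differencing. *Econometrica* 80, 1337–1385.
- Bonhomme, S., Jochmans, K. and Weidner, M. (2026). Orthogonal moments in likelihood models. arXiv:2609.31561.
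- Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. *Econometric Theory* 16, 797–834.
- Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* 34, 305–334.
- Huwang, L. and Huang, Y. H. S. (2000). On errors-in-variables in polynomial regression: Berkson case. *Statist. Sinica* 10, 923–936.
- Kim, M. and Ma, Y. (2012). The efficiency of the second-order nonlinear least squares estimator and its extension. *Ann. Inst. Statist. Math.* 64, 751–764.
- Reiter, H. and Stegeman, J. D. (2000). *Classical Harmonic Analysis and Locally Compact Groups*, 2nd ed. Oxford University Press.
- Schennach, S. M. (2013). Regressions with Berkson errors in covariates: a nonparametric approach. *Ann. Statist.* 41, 1642–1668.
- Tsiatis, A. A. and Ma, Y. (2004). Locally efficient semiparametric estimators for functional measurement error models. *Biometrika* 91, 835–848.
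- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- Wang, L. (2003). Estimation of nonlinear Berkson-type measurement error models. *Statist. Sinica* 13, 1201–1210.
- Wang, L. (2004). Estimation of nonlinear models with Berkson measurement errors. *Ann. Statist.* 32, 2559–2579. arXiv:math/0508600.
- Wang, L. (2007). A unified approach to estimation of nonlinear mixed effects and Berkson measurement error models. *Canad. J. Statist.* 35, 233–248.
- Xu, G., Liu, H., Tong, L. and Kailath, T. (1995). A least-squares approach to blind channel identification. *IEEE Trans. Signal Process.* 43, 2982–2993.
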